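\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\vv}{\brak{v}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\fin}{f_{\rm in}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

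\title[Smooth solutions to the Landau--Fermi--Dirac equation]{A short construction of global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golding and Henderson recently proved that the inhomogeneous Landau--Fermi--Dirac equation with Coulomb potential has global smooth solutions for large, rough initial data. We give a simpler proof of their theorem, including both of its \emph{a priori} estimates. Decay in velocity follows from a size bound on the coefficients, with no use of cancellation. One explicit barrier spreads both particles and holes. Derivatives of all orders are bounded in a single rescaling argument, without Schauder estimates or kinetic H\"older spaces, and the construction involves only smooth solutions. Beyond textbook material, the only result we quote is the De Giorgi estimate for linear kinetic equations.
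\end{abstract}

\maketitle

\section{Introduction}

The Landau--Fermi--Dirac (LFD) equation describes a gas of fermions interacting through grazing Coulomb collisions. Because of the Pauli exclusion principle, its solutions take values in a fixed interval, which we normalize to $[0,1]$. Golding and Henderson \cite{GH} showed that this bound leads to global smooth solutions with no smallness assumption on the data. The purpose of this paper is to give a shorter and more elementary proof of their result, Theorem~\ref{t.main} below.

Three things must be shown. The velocity tails of the solution must stay thin, so that the nonlocal coefficients remain bounded. The solution must stay away from both $0$ and $1$, so that the diffusion does not vanish. Finally, these two facts must be converted into smoothness. We keep this outline from \cite{GH} and simplify each of its parts.

\subsection{The Landau--Fermi--Dirac Equation}

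Let $\Omega$ be $\T^3$ or $\R^3$, and write $Y=\partial_t+v\cdot\nabla_x$ and $\tilde f=f(1-f)$. The Cauchy problem for $f=f(t,x,v)$, with $(x,v)\in\Omega\times\R^3$, is
\begin{equation}\label{e.LFD}\tag{LFD}
  Yf=\nabla_v\cdot\big(A[\tilde f]\nabla_vf-\tilde f\,\nabla a[f]\big),\qquad f(0)=\fin .
\end{equation}
The coefficients are the following convolutions in $v$:
\[
  A[h]=\frac{\Pi(\cdot)}{8\pi\abs{\cdot}}*h,\qquad a[h]=\frac1{4\pi\abs{\cdot}}*h,\qquad\text{where}\quad \Pi(z)=\Id-\frac{z\otimes z}{\abs z^2}.
\]
They satisfy $\nabla\cdot A[h]=\nabla a[h]$ and $-\Delta a[h]=h$.

\subsubsection{Previous Work on \eqref{e.LFD}}

For $x$-independent data, smooth solutions were constructed by Golding, Gualdani, and Zamponi \cite{GGZ}. In the inhomogeneous case, Sampaio \cite{Sampaio} obtained global solutions in the sense of distributions, and smooth solutions were first obtained in \cite{GH}. We know of no other proof of the latter result.

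Both \cite{GH} and the present paper draw on the theory of the classical Landau equation. There, propagation of decay under an $L^\infty$ bound is due to Golding, Henderson, and Silvestre \cite{GH0,GHS}, and mass spreading to Henderson, Snelson, and Tarfulea \cite{HST}. Conditional smoothness was proved by Henderson and Snelson \cite{HS}, who combined iterated Schauder estimates with the H\"older estimate of Golse, Imbert, Mouhot, and Vasseur \cite{GIMV} and a change of variables of Cameron, Silvestre, and Snelson \cite{CSS}.

\subsection{Main results}

The three theorems below are Theorems 1.1, 1.3, and 1.4 of \cite{GH}. Our contribution is their proofs.

\subsubsection{Propagation of Decay}

Set $\vv=(1+\abs v^2)^{1/2}$, and let $L^\infty_m$ be the space with norm $\norm h_m=\norm{\vv^mh}_{L^\infty}$. We call a function $u(t,x,v)$ \emph{regular} if $u$, $Yu$, $\nabla_vu$, and $D_v^2u$ are continuous. Given $m>2$, a \emph{classical solution} is a regular pointwise solution $f\colon[0,T]\times\Omega\times\R^3\to[0,1]$ with the qualitative decay required in \cite{GH}:
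\begin{equation}\label{e.qual}
  \big(\brak x^\theta+\vv^{m+\theta}\big)f\quad\text{is bounded for some }\theta>0 .
\end{equation}
The term $\brak x^\theta$ is omitted on the torus.

\begin{theorem}\label{t.upper}
For each $m>2$ there is $K=K(m)$ such that every classical solution of \eqref{e.LFD} satisfies
\begin{equation}\label{e.upper}
  \norm{f(t)}_m\le e^{Kt}\norm{\fin}_m\qquad\text{for }0\le t\le T .
\end{equation}
In particular $f\le e^{Kt}\norm\fin_m\abs v^{-m}$, and if $m>5$, then $\int(1+\abs v^2)f\dd v\le C_me^{Kt}\norm\fin_m$.
\end{theorem}

As in \cite{GH,GHS}, we compare $f$ with a polynomial barrier. Those papers split the collision integrals at a contact point and show that the slowly decaying parts have a good sign. For \eqref{e.LFD} no sign is needed. If contact occurs at velocity $v$, the Pauli bound and the barrier together give $f(w)\le\min\{1,(\vv/\abs w)^m\}$. The diffusion and the drift are then of size $\vv^2$ and $\vv$, which a polynomial barrier can absorb.

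\subsubsection{Mass Spreading and Desaturation}

\begin{definition}
A function $h\colon\Omega\times\R^3\to[0,1]$ is \emph{non-vacuum} at $(x_0,v_0)$, with radius $r>0$ and size $\delta\in(0,\frac12]$, if $\delta\le h\le1-\delta$ on $B_r(x_0)\times B_r(v_0)$.
\end{definition}

\begin{theorem}\label{t.lower}
Let $m>2$, and let $f$ be a classical solution of \eqref{e.LFD} whose initial datum is non-vacuum at $(x_0,v_0)$ with radius $r$ and size $\delta$. For all $t_0\in(0,T]$ and $R>0$, there are $c_0,\lambda_0>0$, depending only on $v_0,t_0,T,R,r,\delta,m$, and $\norm\fin_m$, such that
\begin{align}
  c_0\le f\le1-c_0\qquad&\text{on }[t_0,T]\times B_R(x_0)\times B_R(v_0),\label{e.lower}\\
  A[\tilde f]\ge\lambda_0\Big(\frac{\Pi(v)}{\vv}+\frac{\Id-\Pi(v)}{\vv^3}\Big)\qquad&\text{on }[t_0,T]\times B_R(x_0)\times\R^3.\label{e.coercive}
\end{align}
When $R<r$, one may take $t_0=0$, with constants depending also on $r-R$.
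\end{theorem}

The strategy is that of \cite{HST,GH}: a ball on which both $f$ and $1-f$ are positive creates the ellipticity needed to move that ball elsewhere. In \cite{GH} this is carried out with two linear lemmas quoted from other work, one for transport and one for diffusion. We replace both by one computation with Hopf's exponential barrier \cite{Hopf}, centered on an arbitrary curve. Such barriers are classical in proofs of the strong maximum principle, and related barrier arguments give lower bounds for the Landau equation in \cite{ST}.

\subsubsection{Global-in-Time Smooth Solutions}

Let $\cS=\cS(\T^3\times\R^3)$ be the space of smooth functions all of whose derivatives lie in every $L^\infty_m$.

\begin{theorem}\label{t.main}
Let $\Omega=\T^3$. Assume that $0\le\fin\le1$, that $\fin\in L^\infty_m$ for every $m>2$, and that $\fin$ is non-vacuum at some $(x_0,v_0)$ with radius $r$ and size $\delta$. Then \eqref{e.LFD} has a solution $f\colon[0,\infty)\times\T^3\times\R^3\to[0,1]$ with
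\[
  f\in C^\infty\big((0,\infty);\cS\big)\qquad\text{and}\qquad\lim_{t\to0^+}\norm{f(t)-\fin}_{L^1_{x,v}}=0 .
\]
This solution obeys the conclusions of Theorems~\ref{t.upper} and~\ref{t.lower} for all $m>2$ and $T>0$.
\end{theorem}

The proof in \cite{GH} passes through two nested fixed points, a continuation argument, and a weak solution obtained by velocity averaging. It ends with a bootstrap of De Giorgi and Schauder estimates in kinetic H\"older spaces. Our proof has three steps.
\begin{enumerate}[label=\emph{Step \arabic*:},leftmargin=*,itemsep=.3\baselineskip]
\item \emph{Approximation.} We mollify the coefficients and use a linear scheme that preserves both the Pauli bound and the polynomial barriers. One fixed point gives smooth approximate solutions on any time interval.
\item \emph{Uniform derivative bounds.} At a scale where the first $k$ derivatives of $f$ are at most one, the De Giorgi estimate makes them H\"older continuous. If that scale is very small, the same estimate makes $f$ nearly constant, so the derivatives are in fact at most one half. This bounds the scale from below, for any $k$ and without induction.
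\item \emph{Passage to the limit.} This needs only the Arzel\`a--Ascoli theorem and an $L^2$ computation at $t=0$.
\end{enumerate}
Rescaling and absorption arguments like the one in Step 2 are familiar from elliptic theory; see, for example, \cite{Simon}. The artificial viscosity and the use of the $L^2$ estimate at $t=0$ are taken from \cite{GH}. That paper also has auxiliary existence and regularity statements for data with a finite rate of decay. They are not part of Theorem~\ref{t.main}, and we neither use nor reprove them.

\subsection{Notation}

Given $\kappa\in[0,1]$ and a function $g$ with values in $[0,1]$, we set
\[
  \cA=A[\tilde g]+\kappa\,\Id,\qquad b=-(1-2g)\nabla a[g],\qquad\cB=\nabla a[\tilde g]+b,
\]
and define the linear operator
\[
  L_gu=Yu-\cA:D_v^2u-\cB\cdot\nabla_vu=Yu-\nabla_v\cdot(\cA\nabla_vu)-b\cdot\nabla_vu .
\]
For $n\in\N$, let $J_n$ be convolution in $(x,v)$ with a smooth probability density supported in $B_{1/n}\subset\R^6$. Let $J_\infty$ be the identity. Since $\brak\cdot$ is $1$-Lipschitz and at least $1$,
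\begin{equation}\label{e.J}
  \norm{J_nh}_m\le(1+1/n)^m\norm h_m\le2^m\norm h_m .
\end{equation}
For $n\in\N\cup\{\infty\}$, we consider the equation
\begin{equation}\label{e.P}\tag{$\mathrm{LFD}_n$}
  L_gf=g^2(1-f),\qquad\text{where}\quad g=J_nf\quad\text{and}\quad\kappa=1/n .
\end{equation}
Expanding the divergence in \eqref{e.LFD} shows that it is the case $n=\infty$. Functions on $\T^3$ are identified with periodic functions on $\R^3$. The symbol $\partial^\beta$ always denotes a derivative in $(x,v)$.

\subsection{Organization of the paper}

Section~\ref{s.prelim} contains the coefficient bounds and a maximum principle. Theorems~\ref{t.upper} and~\ref{t.lower} are proved in Sections~\ref{s.upper} and~\ref{s.lower}. We solve \eqref{e.P} in Section~\ref{s.exist}. In Section~\ref{s.reg} we bound the derivatives and deduce Theorem~\ref{t.main}. Appendix~\ref{s.linear} treats linear equations with smooth coefficients.

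\section{Preliminaries}\label{s.prelim}

\subsection{Upper and lower bounds on the coefficients}

Let $M(v)$ be the matrix in parentheses in \eqref{e.coercive}. Equivalently,
\[
  M(v)\xi\cdot\xi=\vv^{-3}\big(\abs\xi^2+\abs{v\times\xi}^2\big).
\]
It follows that
\begin{equation}\label{e.M}
  \vv^{-3}\Id\le M(v)\le\Id,\qquad\text{and}\qquad M(v')\le CM(v)\quad\text{if }\abs{v-v'}\le1 .
\end{equation}
The following bounds are standard (compare \cite{CSS,HS,HST}). We include the short proofs.

\begin{lemma}\label{l.coef}
Let $h$ be a measurable function on $\R^3$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $m>2$, $R>0$, and $\abs{h(w)}\le\min\{1,(R/\abs w)^m\}$, then $\abs{A[h]}\le C_mR^2$ and $\abs{\nabla a[h]}\le C_mR$. In particular, $\abs{A[h]}+\abs{\nabla a[h]}\le C_m\norm h_m$ for every $h\in L^\infty_m$.
\item If $h\in L^\infty_6$, then $A[h](v)\le C\norm h_6M(v)$ and $\abs{\nabla a[h](v)}\le C\norm h_6\vv^{-2}$.
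\item If $h\ge0$, and $h\ge c>0$ on $B_\rho(v_1)$, then $A[h]\ge c'M$. Here $c'>0$ depends only on $c$, $\rho$, and an upper bound for $\abs{v_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H(w)=\min\{1,(R/\abs w)^m\}$ and $j\in\{1,2\}$. Since $H$ and $\abs\cdot^{-j}$ are radially nonincreasing, $H(w)\abs{v-w}^{-j}\le H(w)\abs w^{-j}+H(v-w)\abs{v-w}^{-j}$. Hence
\[
  \int\frac{H(w)}{\abs{v-w}^j}\dd w\le2\int\frac{H(w)}{\abs w^j}\dd w=C_{m,j}R^{3-j}.
\]
The last assertion follows from the case $R=1$ and linearity.

(ii) Assume $\norm h_6=1$. We have
\begin{equation}\label{e.cross}
  8\pi A[h](v)\xi\cdot\xi=\int\frac{\abs{(v-w)\times\xi}^2}{\abs{v-w}^3}h(w)\dd w .
\end{equation}
Where $\abs{v-w}\ge\vv/2$, the kernel is at most $C\brak w^2M(v)\xi\cdot\xi$, and $\brak w^2h$ is integrable. Where $\abs{v-w}<\vv/2$, we have $\abs{h(w)}\le C\vv^{-6}$, so this region contributes at most $C\vv^{-4}\abs\xi^2$. For $\nabla a[h]$, the same two regions contribute $C\vv^{-2}$ and $C\vv^{-5}$.

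(iii) Restrict \eqref{e.cross} to $B_\rho(v_1)$, where $\abs{v-w}\le C\vv$. The average of $\abs{(v-w)\times\xi}^2$ over this ball equals $\abs{(v-v_1)\times\xi}^2+\frac25\rho^2\abs\xi^2$, which is at least a constant times $\abs{v\times\xi}^2+\abs\xi^2$.
\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{l.MP}
Let $u$ be regular on $[0,T]\times\Omega\times\R^3$, and let $\{u\ge\eta\}$ be compact for each $\eta>0$. If $u(0)\le0$, and $L_gu\le0$ wherever $u>0$, then $u\le0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the function $u-\eta t$ attains a positive maximum at a point with $t>0$. There $u>0$, $Yu\ge\eta$, $\nabla_vu=0$, and $D^2_vu\le0$. Since $\cA\ge0$, we get $L_gu\ge\eta$, a contradiction.
\end{proof}

\section{Global Upper Bounds}\label{s.upper}

We state the barrier estimate for the linear operator $L_g$, because this is the form needed in Section~\ref{s.exist}.

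\begin{lemma}\label{l.barrier}
For each $m>2$ there is $K=K(m)$ with the following property. Let $\Lambda>0$, $\kappa\in[0,1]$, and $\varphi(t,v)=\Lambda e^{Kt}\vv^{-m}$. Then $L_g\varphi>g^2$ at every point $(t,x,v)$ such that
\[
  \varphi(t,v)\le1\qquad\text{and}\qquad0\le g(t,x,\cdot)\le\min\{1,2^m\varphi(t,\cdot)\}.
\]
\end{lemma}

\begin{proof}
The first condition says that $\Lambda e^{Kt}\le\vv^m$. The second then gives
\[
  0\le\tilde g(t,x,w)\le g(t,x,w)\le\min\{1,(2\vv/\abs w)^m\}\qquad\text{for all }w .
\]
By Lemma~\ref{l.coef}(i) with $R=2\vv$, we have $\abs\cA\le C_m\vv^2$ and $\abs\cB\le C_m\vv$. Also $\abs{D_v^j\varphi}\le C_m\vv^{-j}\varphi$ for $j=1,2$, and $g^2\le2^m\varphi$. Hence $L_g\varphi-g^2\ge(K-C_m)\varphi$, and we take $K=C_m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.upper}]
Take $\Lambda>\norm\fin_m$, and let $\varphi$ be as above. On the closed set $\{f\ge\varphi\}$, condition \eqref{e.qual} bounds first $v$ and then $x$. This set is therefore compact, and it does not meet $\{t=0\}$. If it is nonempty, choose a point in it with the smallest time. At that point $\varphi=f\le1$, and $f\le\varphi$ up to that time, so $L_f(f-\varphi)\ge0$ there. But Lemma~\ref{l.barrier} gives $L_f\varphi>f^2\ge L_ff$, a contradiction. Thus $f<\varphi$, and we let $\Lambda\downarrow\norm\fin_m$.
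\end{proof}

\section{Mass Spreading and Desaturation}\label{s.lower}

We prove the lower bounds for the equation and its approximations at the same time.

\begin{proposition}\label{p.lower}
Let $m>2$, and let $f$ be a classical solution of \eqref{e.P} with $\norm{f(t)}_m\le\Lambda$ on $[0,T]$. Assume that $f(0)$ is non-vacuum at $(x_0,v_0)$ with radius $r$ and size $\delta$. For all $t_0\in(0,T]$ and $R>0$, there are $c_0>0$ and $n_0\in\N$, depending only on $v_0,t_0,T,R,r,\delta,m,\Lambda$, such that \eqref{e.lower} holds if $n_0\le n\le\infty$. When $R<r$, one may take $t_0=0$.
\end{proposition}

Theorem~\ref{t.lower} is the case $n=\infty$: Theorem~\ref{t.upper} supplies $\Lambda$, and Lemma~\ref{l.coef}(iii) turns \eqref{e.lower} into \eqref{e.coercive}.

In the rest of this section, $f$ is as in the proposition and $x$ ranges over $\R^3$. By Lemma~\ref{l.coef}(i) and \eqref{e.J}, there is $N=N(m,\Lambda)$ such that
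\begin{equation}\label{e.N}
  2+2\Tr\cA+2\abs\cB\le N .
\end{equation}

\subsection{A barrier along curves}

Lower bounds can be carried along any curve, provided there is ellipticity while the curve accelerates.

\begin{lemma}\label{l.tube}
Let $\rho\in(0,1]$, $\delta,\mu>0$, and $0<t_1\le\min\{T,\rho^2/(2N)\}$. Let $\gamma\in C^2([0,t_1];\R^3)$, and set $\Gamma=(\gamma,\gamma')$. Suppose that $\delta\le f(0)\le1-\delta$ on $B_\rho(\Gamma(0))\subset\R^6$, and that
\begin{equation}\label{e.accel}
  \mu\,\cA(t)\ge\abs{\gamma''(t)}^2\Id\quad\text{on }B_\rho(\Gamma(t)),\qquad\text{for }0\le t\le t_1 .
\end{equation}
Then $c\le f(t)\le1-c$ on $B_{\rho/2}(\Gamma(t))$ for $0\le t\le t_1$, where $c=c(\delta,\rho,\mu)>0$.
\end{lemma}

\begin{proof}
Let $u$ be either $f$ or $e^t(1-f)$. Then $u\ge0$ and $L_gu\ge0$, because
\[
  L_gf=g^2(1-f)\qquad\text{and}\qquad L_g\big(e^t(1-f)\big)=e^t(1-f)(1-g^2).
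\]
Write $y=x-\gamma(t)$ and $w=v-\gamma'(t)$, and define
\[
  \psi=\rho^2-Nt-\abs y^2-\abs w^2,\qquad\varphi=\delta e^{-\mu}\big(e^{\mu\psi}-1\big).
\]
Then $\varphi\le u$ at $t=0$, and $\{\varphi>u\}$ lies in the bounded set $\{\psi>0\}$. On that set, \eqref{e.N} and \eqref{e.accel} give
\begin{align*}
  \frac{L_ge^{\mu\psi}}{\mu e^{\mu\psi}}
  &=-N-2y\cdot w+2\Tr\cA+2\cB\cdot w+2w\cdot\gamma''-4\mu\,\cA w\cdot w\\
  &\le-1+2\abs w\abs{\gamma''}-4\abs w^2\abs{\gamma''}^2<0 .
\end{align*}
Lemma~\ref{l.MP} yields $\varphi\le u$. To conclude, note that $t\le1$ and that $\psi\ge\rho^2/4$ on $B_{\rho/2}(\Gamma(t))$.
\end{proof}

\subsection{Mass Spreading for the Landau--Fermi--Dirac equation}

\begin{proof}[Proof of Proposition~\ref{p.lower}]
First let $t_0>0$. We may assume $r\le1$. Equation \eqref{e.P} and the bound \eqref{e.N} are preserved when $f$ is replaced by $f(t,x_0+x+tv_0,v_0+v)$. After increasing $R$ by $T\abs{v_0}$, we may therefore assume $(x_0,v_0)=(0,0)$. Set
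\[
  \rho=r/8,\qquad\tau=\min\{T,\rho^2/(2N)\},
\]
and let $n\ge4/\rho$. Decreasing $t_0$, we may assume $t_0\le\tau/2$. If $c\le f(t)\le1-c$ on $B_{\rho/2}(x,v_1)$, then $c\le g(t,x,\cdot)\le1-c$ on $B_{\rho/4}(v_1)$. Hence, by Lemma~\ref{l.coef}(iii),
\begin{equation}\label{e.create}
  c\le f(t)\le1-c\ \text{ on }B_{\rho/2}(x,v_1)\quad\Longrightarrow\quad\cA(t,x,v)\ge c'\vv^{-3}\Id\ \text{ for all }v,
\end{equation}
where $c'$ depends on $c$, $\rho$, and a bound for $\abs{v_1}$. Fix a smooth nondecreasing function $\chi$ with $\chi(s)=0$ for $s\le0$ and $\chi(s)=s-1$ for $s\ge2$.

\medskip\noindent\textbf{Step 1: Ellipticity near the origin.}
Apply Lemma~\ref{l.tube} with radius $r$ and $\gamma\equiv0$, for which \eqref{e.accel} is trivial. It gives $c\le f\le1-c$ on $[0,\tau]\times B_{4\rho}$. By \eqref{e.create}, $\cA\ge c'\vv^{-3}\Id$ whenever $t\le\tau$ and $\abs x\le2\rho$.

\medskip\noindent\textbf{Step 2: Ellipticity at every position.}
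Given $t_1\in[t_0,\tau]$ and $x_1\in B_R$, let
\[
  \gamma(t)=\frac{\chi(kt/t_1)}{\chi(k)}\,x_1,\qquad k=2+R/\rho .
\]
Then $\Gamma(0)=0$, $\gamma(t_1)=x_1$, and $\gamma',\gamma''$ are bounded in terms of $t_0,R,\rho$. The curve accelerates only while $kt/t_1<2$, and at those times $\abs\gamma\le R/\chi(k)\le\rho$. Step 1 therefore gives \eqref{e.accel}, with $\mu$ independent of $(t_1,x_1)$. Lemma~\ref{l.tube} and \eqref{e.create} show that, for a new constant $c'>0$,
\[
  \cA\ge c'\vv^{-3}\Id\qquad\text{on }[t_0,\tau]\times B_R\times\R^3 .
\]

\medskip\noindent\textbf{Step 3: Reaching every point.}
Given $(t_1,x_1,v_1)\in[t_0,\tau]\times B_R\times B_R$, let
\[
  \gamma(t)=\chi'(4t/t_1-2)\,\big(x_1+(t-t_1)v_1\big).
\]
This curve vanishes for $t\le t_1/2$, satisfies $\Gamma(t_1)=(x_1,v_1)$, and is bounded in $C^2$ in terms of $t_0$ and $R$. Step 2, used with $t_0/2$ and a larger $R$, gives \eqref{e.accel}. Lemma~\ref{l.tube} now proves \eqref{e.lower} up to time $\tau$.

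In particular, $f(\tau/2)$ is non-vacuum at the origin with the same radius $r$ and a smaller size. Since $\tau$ does not depend on the size, we can restart at the times $\tau/2,\tau,3\tau/2,\dots$ and reach $T$ after at most $2T/\tau$ repetitions.

\medskip\noindent\textbf{Step 4: The case $R<r$.}
Return to the original variables and the original $r$, and now set $\rho=\min\{1,(r-R)/2\}$. Let $(x_1,v_1)\in B_R(x_0)\times B_R(v_0)$ and
\[
  0<t_1\le t_*:=\min\big\{T,\ \rho^2/(2N),\ \rho/(\abs{v_0}+R)\big\}.
\]
For the line $\gamma(t)=x_1+(t-t_1)v_1$, the ball $B_\rho(\Gamma(0))$ lies in $B_r(x_0)\times B_r(v_0)$, and \eqref{e.accel} is trivial. So Lemma~\ref{l.tube} gives \eqref{e.lower} on $[0,t_*]$. The interval $[t_*,T]$ was treated above.
\end{proof}

\section{Global Existence of Approximate Solutions}\label{s.exist}

From now on $\Omega=\T^3$. By the Arzel\`a--Ascoli theorem, if $I$ is a compact interval, then bounded subsets of $C^1(I;\cS)$ are precompact in $C(I;\cS)$.

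\begin{proposition}\label{p.exist}
Let $n\in\N$ and $T\ge1$, and let $f_0\in\cS$ be nonzero with $0\le f_0\le1$. Then \eqref{e.P} has a solution $f\in C^1([0,T];\cS)$ with $f(0)=f_0$ such that
\begin{equation}\label{e.approx}
  0\le f\le1\qquad\text{and}\qquad\norm{f(t)}_m\le e^{K(m)t}\norm{f_0}_m\quad\text{for all }m>2 .
\end{equation}
Moreover, $\abs{f(t)-f_0}\le Ct$ for $t\le1$, where $C$ depends only on $f_0$.
\end{proposition}

\begin{proof}
Let $\varphi_m=\norm{f_0}_me^{K(m)t}\vv^{-m}$. In the Banach space of bounded continuous functions on $[0,T]\times\T^3\times\R^3$, consider the nonempty closed convex set
\[
  \cK=\{h:\ 0\le h\le1,\ \text{ and }h\le\varphi_m\text{ for all }m>2\}.
\]
As $h$ ranges over $\cK$, the function $g=J_nh$ ranges over a bounded subset of $C([0,T];\cS)$. By Lemma~\ref{l.linear}, the \emph{linear} problem
\begin{equation}\label{e.linear}
  L_gf=g^2(1-f),\qquad f(0)=f_0,\qquad\kappa=1/n,
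\end{equation}
has a solution $f=\Phi(h)$, and $\Phi(\cK)$ is bounded in $C^1([0,T];\cS)$. The difference $u$ of two solutions satisfies $L_gu=-g^2u$, so the solution is unique by Lemma~\ref{l.MP}.

Three applications of Lemma~\ref{l.MP} show that $\Phi(\cK)\subset\cK$. Where $f<0$ we have $L_gf\ge0$, so $f\ge0$. Where $f>1$ we have $L_g(f-1)\le0$, so $f\le1$. Finally, $g\le\min\{1,2^m\varphi_m\}$ by \eqref{e.J}, and $\varphi_m<1$ wherever $f>\varphi_m$. At such points Lemma~\ref{l.barrier} gives $L_g(f-\varphi_m)<0$, so $f\le\varphi_m$.

If $h_i\to h$ in $\cK$, then $J_nh_i\to J_nh$ in $C([0,T];\cS)$, by the uniform decay. Every limit point of the precompact sequence $\Phi(h_i)$ therefore solves \eqref{e.linear}, and so equals $\Phi(h)$. Thus $\Phi$ is continuous with precompact image. Schauder's fixed point theorem gives $f=\Phi(f)\in\cK$, which solves \eqref{e.P} and satisfies \eqref{e.approx}.

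For $t\le1$, Lemma~\ref{l.coef}(i) and \eqref{e.approx} give $\abs{L_g(f-f_0)}\le1+\abs{L_gf_0}\le C$, with $C$ depending only on $f_0$. The last claim follows from Lemma~\ref{l.MP} applied to $\pm(f-f_0)-Ct$.
\end{proof}

\section{Higher Regularity}\label{s.reg}

To pass to the limit in \eqref{e.P}, we need derivative bounds that depend neither on $n$ nor on the smoothness of the initial datum.

\begin{proposition}\label{p.reg}
Let $f\in C^1([t_0,T];\cS)$ solve \eqref{e.P}, with $0\le f\le1$. Suppose that, on $[t_0,T]\times\T^3\times\R^3$,
\begin{equation}\label{e.hyp}
  A[\tilde g]\ge\lambda_0M\quad\text{for some }\lambda_0>0,\qquad\text{and}\qquad\norm{f(t)}_p\le\Lambda_p\quad\text{for all }p>2 .
\end{equation}
Set $\ell(t)=\min\{1,\sqrt{t-t_0}\}$. Then, for all $k\ge1$ and $m\ge3$,
\[
  \norm{\partial^\beta f(t)}_m\le C\ell(t)^{-3k}\qquad\text{for }\abs\beta\le k\text{ and }t_0<t\le T,
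\]
where $C$ depends only on $k$, $m$, $\lambda_0$, and the numbers $\Lambda_p$.
\end{proposition}

We prove this in Steps 1--3, where $f$ is as in the proposition and constants may depend on $\lambda_0$ and the $\Lambda_p$. Step 4 completes the proof of Theorem~\ref{t.main}.

\subsection*{Step 1: The Local H\"older Estimate}

Let $Q_r=(-r^2,0]\times B_{r^3}\times B_r\subset\R\times\R^d\times\R^d$, and let $C^\alpha$ denote the ordinary H\"older space. We quote the following result, which is Theorem 3 in the arXiv version of \cite{GIMV}. It is proved there for weak solutions, but $C^1$ solutions suffice here.

\begin{theorem}[Golse--Imbert--Mouhot--Vasseur]\label{t.GIMV}
Let $d\ge1$. Let $\bar A$, $\bar b$, and $S$ be bounded and measurable on $Q_1$, with $\bar A$ symmetric, $0<\lambda\,\Id\le\bar A\le\Lambda\,\Id$, and $|\bar b|\le\Lambda$. If $U\in C^1(\overline{Q_1})$ solves
\[
  YU=\nabla_v\cdot(\bar A\nabla_vU)+\bar b\cdot\nabla_vU+S
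\]
in the sense of distributions, then $\norm U_{C^\alpha(Q_{1/2})}\le C\big(\norm U_{L^2(Q_1)}+\norm S_{L^\infty(Q_1)}\big)$. The constants $\alpha\in(0,1)$ and $C$ depend only on $d,\lambda,\Lambda$.
\end{theorem}

If a term $\nabla_v\cdot F$ with $F$ bounded is added to the right side of the equation, then, with new $\alpha$ and $C$,
\begin{equation}\label{e.DG}
  \norm U_{C^\alpha(Q_{1/2})}\le C\sup_{Q_1}\big(\abs U+\abs F+\abs S\big).
\end{equation}
This follows from the well-known device of adding a variable. Normalize the supremum to be $1$, and introduce coordinates $x_{d+1}$ and $v_{d+1}$. The function $U+v_{d+1}$ solves the equation of Theorem~\ref{t.GIMV} in dimension $d+1$, with source $S$, drift $(\bar b,0)$, and diffusion matrix
\[
  \begin{pmatrix}\bar A&F\\F^{\mathsf T}&1+2/\lambda\end{pmatrix}\ge\min\{\lambda/2,1\}\,\Id .
\]
Indeed, the first $d$ components of its flux are $\bar A\nabla_vU+F$, and the last is independent of $v_{d+1}$. Applying the theorem and setting $x_{d+1}=v_{d+1}=0$ gives \eqref{e.DG}.

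\subsection*{Step 2: A Change of Variables}

To apply \eqref{e.DG} at large velocities, we normalize the diffusion as in \cite{CSS,HS}. This costs a power of $\vv$, which will be harmless.

\begin{lemma}\label{l.holder}
There is $\alpha\in(0,1)$, depending only on $\lambda_0$ and $\Lambda_6$, such that the following holds. Let $t_1\in(t_0,T]$, $0<\rho\le\ell(t_1)$, and $p\ge0$. Suppose that $u\in C^1([t_1-\rho^2,t_1];\cS)$ satisfies
\[
  L_gu=\nabla_v\cdot F+S\qquad\text{and}\qquad\norm{u(t)}_p+\rho\norm{F(t)}_p+\rho^2\norm{S(t)}_p\le H
\]
on $[t_1-\rho^2,t_1]$. Then, for all $(x,v)$ and all $\zeta=(y,w)\in\R^6$ with $\abs\zeta\le1$,
\[
  \abs{u(t_1,x+\rho^3y,v+\rho w)-u(t_1,x,v)}\le C_pH\vv^{3-p}\abs\zeta^\alpha .
\]
\end{lemma}

\begin{proof}
Fix $(x,v)$, and let $\sigma$ be the positive square root of $\frac12(M(v)+\kappa\,\Id)$. By \eqref{e.M}, $\abs\sigma\le1$ and $\abs{\sigma^{-1}}\le\sqrt2\,\vv^{3/2}$ in operator norm. On $Q_1$, define
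\[
  U(t',x',v')=u\big(t_1+\rho^2t',\ x+\rho^2t'v+\rho^3\sigma x',\ v+\rho\sigma v'\big).
\]
The function $U$ solves the equation of Step 1, with the following in place of $\bar A,\bar b,F,S$:
\[
  \sigma^{-1}\cA\sigma^{-1},\qquad\rho\sigma^{-1}b,\qquad\rho\sigma^{-1}F,\qquad\rho^2S .
\]
All velocities involved lie within distance $1$ of $v$. By \eqref{e.hyp}, Lemma~\ref{l.coef}(ii), and \eqref{e.M}, the new diffusion is uniformly elliptic and the new drift is bounded, with constants depending only on $\lambda_0$ and $\Lambda_6$. Thus \eqref{e.DG} gives $\norm U_{C^\alpha(Q_{1/2})}\le C_pH\vv^{3/2-p}$.

If $\vv^{3/2}\abs\zeta\le1/16$, the point $(0,\sigma^{-1}y,\sigma^{-1}w)$ lies in $Q_{1/2}$. Comparing the values of $U$ there and at the origin proves the claim. Otherwise $\vv^3\abs\zeta^\alpha\ge1/16$, and the claim follows from $\norm{u(t_1)}_p\le H$.
\end{proof}

\subsection*{Step 3: Derivatives of All Orders}

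\begin{proof}[Proof of Proposition~\ref{p.reg}]
Fix $k$ and $m$; constants may now depend on them as well. Write $D_\rho=(\rho^3\nabla_x,\rho\nabla_v)$. For $0<\eps\le\frac12$, define
\[
  \Theta(\eps)=\max_{1\le\abs\beta\le k}\ \sup_{t_0<t\le T}\ \big\|D_{\eps\ell(t)}^\beta f(t)\big\|_m .
\]
This is the maximum of finitely many monomials in $\eps$ of positive degree. Their coefficients are finite because $f\in C([t_0,T];\cS)$. So $\Theta$ is continuous and $\Theta(0^+)=0$. We claim that
\begin{equation}\label{e.claim}
  \Theta(\eps)\le1\quad\Longrightarrow\quad\Theta(\eps)\le C\big(\eta^\alpha+\eta^{-k}\eps^\alpha\big)\quad\text{for every }\eta\in(0,1/k].
\end{equation}
Granting this, choose $\eta$ with $C\eta^\alpha\le\frac14$, and then $\eps_0\le\frac12$ with $C\eta^{-k}\eps_0^\alpha\le\frac14$. By \eqref{e.claim}, $\Theta$ never equals $1$ on $(0,\eps_0]$. Hence $\Theta(\eps_0)<1$, which proves the proposition.

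To prove \eqref{e.claim}, assume $\Theta(\eps)\le1$. Fix a point $(t_1,x,v)$ with $t_1>t_0$ and a multi-index $\beta$ with $1\le\abs\beta\le k$. Freeze the scale by setting $\rho=\eps\ell(t_1)$ and $D=D_\rho$, and let
\[
  G(\zeta)=f(t_1,x+\rho^3y,v+\rho w)\qquad\text{for }\zeta=(y,w),\ \abs\zeta\le1 .
\]
The quantity to be estimated is $\vv^m\abs{\partial^\beta G(0)}$.

\medskip\noindent\emph{The function $G$ is nearly constant.}
Apply Lemma~\ref{l.holder} to $f$ at the larger scale $\ell(t_1)$, with $F=0$, $S=g^2(1-f)$, and $p=m+3+3k/\alpha$. Evaluating at the increment $(\eps^3y,\eps w)$ gives
\begin{equation}\label{e.flat}
  \abs{G(\zeta)-G(0)}\le C\eps^\alpha\vv^{-m-3k/\alpha}.
\end{equation}

\medskip\noindent\emph{The derivative $\partial^\beta G$ is H\"older continuous.}
For $t\in[t_1-\rho^2,t_1]$ we have $t-t_0\ge\frac34\ell(t_1)^2$, so $\rho\le2\eps\ell(t)$. Therefore $\Theta(\eps)\le1$ and \eqref{e.hyp} give
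\begin{equation}\label{e.unit}
  \norm{D^\nu f(t)}_m\le C\qquad\text{for }\abs\nu\le k\text{ and }t\in[t_1-\rho^2,t_1].
\end{equation}
Derivatives commute with convolutions. By \eqref{e.J} and the Leibniz rule, \eqref{e.unit} thus holds also for $g$, $\tilde g$, and $g^2(1-f)$. Lemma~\ref{l.coef}(i) then gives $\abs{D^\nu\cA}+\abs{D^\nu b}\le C$ for $\abs\nu\le k$.

Differentiating \eqref{e.P}, we find that $u=D^\beta f$ solves $L_gu=\nabla_v\cdot F+S$, where
\begin{align*}
  F&=D^\beta(\cA\nabla_vf)-\cA\nabla_vu,\\
  S&=\big(D^\beta(b\cdot\nabla_vf)-b\cdot\nabla_vu\big)-[D^\beta,v\cdot\nabla_x]f+D^\beta\big(g^2(1-f)\big).
\end{align*}
Each term of $\rho F$ is a constant multiple of $(D^\nu\cA)\,\rho\nabla_vD^{\beta-\nu}f$ with $\nu\ne0$. Its second factor involves at most $k$ of the derivatives $D$, so \eqref{e.unit} applies to it. The same argument handles $\rho$ times the first term of $S$. Next, since
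\[
  \rho^2\,[\rho\partial_{v_i},v\cdot\nabla_x]=\rho^3\partial_{x_i},
\]
the function $\rho^2[D^\beta,v\cdot\nabla_x]f$ is a sum of at most $k$ terms $D^\nu f$ with $\abs\nu=\abs\beta$. Altogether, $\norm u_m+\rho\norm F_m+\rho^2\norm S_m\le C$ on $[t_1-\rho^2,t_1]$. Lemma~\ref{l.holder} at scale $\rho$ gives
\begin{equation}\label{e.top}
  \abs{\partial^\beta G(\zeta)-\partial^\beta G(0)}\le C\vv^{3-m}\abs\zeta^\alpha .
\end{equation}

\medskip\noindent\emph{Interpolation.}
Let $0<\theta\le1/k$. In $\partial^\beta G(0)$, replace each derivative by the forward difference quotient with step $\theta$, and call the result $q$. Since $\beta\ne0$, we have $\abs q\le(2/\theta)^k\sup\abs{G-G(0)}$. By the fundamental theorem of calculus, $q$ is also an average of values of $\partial^\beta G$ on $\{\abs\zeta\le k\theta\}$. Hence \eqref{e.flat} and \eqref{e.top} yield
\[
  \vv^m\abs{\partial^\beta G(0)}\le C\big(\vv^3\theta^\alpha+\theta^{-k}\eps^\alpha\vv^{-3k/\alpha}\big).
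\]
The choice $\theta=\eta\vv^{-3/\alpha}$ proves \eqref{e.claim}.
\end{proof}

\subsection*{Step 4: Passage to the Limit}

\begin{proof}[Proof of Theorem~\ref{t.main}]
For integers $j\ge2/r$, let $f_0^j=J_j\fin\in\cS$. This function takes values in $[0,1]$ and is non-vacuum at $(x_0,v_0)$, with size $\delta$ and radius $r-1/j\ge r/2$. Let $f^{j,n}$ be the solution of \eqref{e.P} on $[0,n]$ with datum $f_0^j$ given by Proposition~\ref{p.exist}. By \eqref{e.J} and \eqref{e.approx},
\begin{equation}\label{e.uniform}
  \norm{f^{j,n}(t)}_m\le(1+1/j)^me^{K(m)t}\norm\fin_m\qquad\text{for all }m>2 .
\end{equation}

Fix $0<t_0<T$. Apply Proposition~\ref{p.lower} on $[t_0/2,T]$, with $R\ge2$ so large that $B_{R-1}(x_0)$ covers the torus. For all large $n$, it gives $c_0\le J_nf^{j,n}\le1-c_0$ on $[t_0/2,T]\times\T^3\times B_1(v_0)$. By Lemma~\ref{l.coef}(iii) and \eqref{e.uniform}, hypothesis \eqref{e.hyp} holds on $[t_0/2,T]$ with constants independent of $j$ and $n$. Proposition~\ref{p.reg} now bounds $f^{j,n}$ in $C([t_0,T];\cS)$, and the equation bounds it in $C^1([t_0,T];\cS)$, uniformly in $j$ and in large $n$.

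By a diagonal argument, we may take limits along subsequences, first $f^{j,n}\to f^j$ as $n\to\infty$, and then $f^j\to f$ as $j\to\infty$. Both limits hold in $C([t_0,T];\cS)$ for all $0<t_0<T$, and $J_nf^{j,n}\to f^j$ in the same sense. Hence $f^j$ and $f$ take values in $[0,1]$, belong to $C^1((0,\infty);\cS)$, and solve the equation in \eqref{e.LFD} for $t>0$. Differentiating the equation in time gives $f\in C^\infty((0,\infty);\cS)$.

Set $f(0)=\fin$. The bound \eqref{e.upper} is the limit of \eqref{e.uniform}. The bound \eqref{e.lower} is inherited from Proposition~\ref{p.lower}. This includes the case $t_0=0$ and $R<r$, because $f_0^j$ is non-vacuum with radius $(r+R)/2$ for large $j$. Lemma~\ref{l.coef}(iii) then gives \eqref{e.coercive}.

It remains to identify the initial value. Let $\phi\in C_c^\infty(\T^3\times\R^3)$, and write $h=f^j$. For $t>0$, integration by parts gives
\begin{align*}
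  \frac12\frac{\rm d}{{\rm d}t}\iint h^2&=-\iint A[\tilde h]\nabla_vh\cdot\nabla_vh+\iint\Big(\frac{h^2}2-\frac{h^3}3\Big)h\le\iint h,\\
  \frac{\rm d}{{\rm d}t}\iint h\phi&=\iint h\big(v\cdot\nabla_x\phi+A[\tilde h]:D_v^2\phi+\nabla a[\tilde h]\cdot\nabla_v\phi\big)+\iint\tilde h\,\nabla a[h]\cdot\nabla_v\phi .
\end{align*}
By \eqref{e.uniform} and Lemma~\ref{l.coef}(i), it follows that $\frac{\rm d}{{\rm d}t}\norm{f^j-\phi}_{L^2}^2\le C_\phi$ on $(0,1]$, with $C_\phi$ independent of $j$. For each fixed $j$, the last claim of Proposition~\ref{p.exist} and \eqref{e.uniform} show that $f^j(t)\to f_0^j$ in $L^2$ as $t\to0^+$. Integrating from $0$ and then letting $j\to\infty$, we obtain
\[
  \norm{f(t)-\phi}_{L^2}^2\le\norm{\fin-\phi}_{L^2}^2+C_\phi t\qquad\text{for }0<t\le1 .
\]
Thus $\limsup_{t\to0^+}\norm{f(t)-\fin}_{L^2}\le2\norm{\fin-\phi}_{L^2}$, which can be made arbitrarily small. Together with the uniform decay \eqref{e.upper} for $m=4$, this gives convergence in $L^1$.
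\end{proof}

\appendix

\section{Smooth Solutions to Linear Kolmogorov-Type Equations}\label{s.linear}

Let $C_b^\infty$ be the space of smooth functions on $\T^3\times\R^3$ that are bounded together with all their derivatives. The following standard fact was used in Section~\ref{s.exist}.

\begin{lemma}\label{l.linear}
Let $\cA,\cB,c\in C([0,T];C_b^\infty)$, with $\cA$ symmetric and $\cA\ge\kappa\,\Id$ for some $\kappa>0$. Let $S\in C([0,T];\cS)$ and $u_0\in\cS$. Then
\[
  Yu=\cA:D_v^2u+\cB\cdot\nabla_vu+cu+S,\qquad u(0)=u_0,
\]
has a solution $u\in C^1([0,T];\cS)$. For fixed $\kappa$ and $T$, it stays in a bounded subset of this space when $\cA,\cB,c,S,u_0$ stay in bounded subsets of theirs.
\end{lemma}

\begin{proof}
For $\eps\in(0,1]$, replace $Y$ by $\partial_t+V_\eps\cdot\nabla_x-\eps\Delta_x$, where $V_\eps=v/\brak{\eps v}$. The new equation is uniformly parabolic with coefficients in $C([0,T];C_b^\infty)$, and so is the equation for $\vv^mu$. The classical $L^2$ theory (see \cite[Chapter 3]{LM}), combined with difference quotients, gives a unique solution of each, lying in $C([0,T];H^k)$ for every $k$. By uniqueness, the solutions for different $m$ come from a single function $u_\eps\in C^1([0,T];\cS)$.

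Fix $k$ and $m$, and set
\[
  E=\sum_{\abs\beta\le k}\big\|\vv^m\partial^\beta u_\eps\big\|_{L^2}^2,\qquad
  W=\sum_{\abs\beta\le k}\big\|\vv^m\nabla_v\partial^\beta u_\eps\big\|_{L^2}^2 .
\]
Apply $\partial^\beta$ to the equation and test with $\vv^{2m}\partial^\beta u_\eps$. The term $V_\eps\cdot\nabla_x\partial^\beta u_\eps$ contributes zero, and the term with $\eps\Delta_x$ has a good sign. Integrate the term $\cA:D_v^2\partial^\beta u_\eps$ by parts once. In every remaining term, the factor paired with $\partial^\beta u_\eps$ carries either at most $k$ derivatives of $u_\eps$, or $k+1$ derivatives of which one is in $v$. The derivatives of $V_\eps$ of positive order are bounded uniformly in $\eps$. Hence
\[
  E'+2\kappa W\le C\big(1+E+\sqrt{EW}\big),
\]
with $C$ independent of $\eps$. The inequalities of Young and Gr\"onwall bound $E$. By Sobolev embedding and the equation, $u_\eps$ is bounded in $C^1([0,T];\cS)$. Any limit point in $C([0,T];\cS)$ as $\eps\to0$ is the required solution.
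\end{proof}

\begin{thebibliography}{99}

\bibitem{CSS}
S.~Cameron, L.~Silvestre, and S.~Snelson.
Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:625--642, 2018.

\bibitem{GGZ}
W.~Golding, M.~P. Gualdani, and N.~Zamponi.
Existence of smooth solutions to the Landau--Fermi--Dirac equation with Coulomb potential.
\emph{Commun. Math. Sci.}, 20, 2022.

\bibitem{GH0}
W.~Golding and C.~Henderson.
On hydrodynamic implosions and the Landau--Coulomb equation.
arXiv:2511.03033, 2025.

\bibitem{GH}
W.~Golding and C.~Henderson.
Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation.
arXiv:2608.31071, 2026.

\bibitem{GHS}
W.~Golding, C.~Henderson, and L.~Silvestre.
Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations.
arXiv:2605.20426, 2026.

\bibitem{GIMV}
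F.~Golse, C.~Imbert, C.~Mouhot, and A.~F. Vasseur.
Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 19:253--295, 2019. arXiv:1607.08068.

\bibitem{HS}
C.~Henderson and S.~Snelson.
$C^\infty$ smoothing for weak solutions of the inhomogeneous Landau equation.
\emph{Arch. Ration. Mech. Anal.}, 236:113--143, 2020.

\bibitem{HST}
C.~Henderson, S.~Snelson, and A.~Tarfulea.
Local existence, lower mass bounds, and a new continuation criterion for the Landau equation.
\emph{J. Differential Equations}, 266:1536--1577, 2019.

\bibitem{Hopf}
E.~Hopf.
Elementare Bemerkungen \"uber die L\"osungen partieller Differentialgleichungen zweiter Ordnung vom elliptischen Typus.
\emph{Sitzungsber. Preuss. Akad. Wiss.}, 19:147--152, 1927.

\bibitem{LM}
J.-L. Lions and E.~Magenes.
\emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}.
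Springer, 1972.

\bibitem{Sampaio}
P.~Sampaio.
Global solutions to the Landau--Fermi--Dirac equation.
arXiv:2410.12681, 2024.

\bibitem{Simon}
L.~Simon.
Schauder estimates by scaling.
\emph{Calc. Var. Partial Differential Equations}, 5:391--407, 1997.

\bibitem{ST}
S.~Snelson and S.~A. Taylor.
Existence of smooth solutions to the Landau equation with hard potentials and irregular initial data.
arXiv:2407.10293, 2024.

\end{thebibliography}

\end{document}
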